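\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arc}{arc}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\SW}{SW}

\begin{document}

\begin{center}
{\large\bf Partitions and Partial Matchings Counted by Neighbor Patterns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Chen, Fan and Zhao enumerated three classes of partial matchings and one class of set partitions that avoid neighbor patterns. We find the generating function for the joint distribution of all five neighbor patterns over partial matchings. We also find it for right nestings, right crossings and neighbor alignments over set partitions. A bijection with triangular matrices shows that the product form of the second result cannot be extended to include left nestings. Nevertheless, we determine the growth rate of the total weight of the partitions of $[n]$ for all nonnegative weights on the five patterns. In particular, the number of partitions with neither left nor right nestings is $\bigl((6+o(1))n/(e\ln^3n)\bigr)^n$.

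\section{Introduction}

We study how often neighbor patterns occur in set partitions and partial matchings. An arc of a partition $\pi$ of $[n]=\{1,\ldots,n\}$ is a pair $(i,j)$, $i<j$, of successive elements of a block. It is short if $j=i+1$. Let $L$ and $R$ be the sets of left and right endpoints of arcs, and let $f\colon L\to R$ send each left endpoint to its right endpoint. The complements of $L$ and $R$ consist of the block maxima and the block minima, respectively. If no block has more than two elements, then $\pi$ is a partial matching.

There are five neighbor patterns. Two vertices $i,i+1\in L$ give a left nesting if $f(i)>f(i+1)$, and a left crossing if $i+1<f(i)<f(i+1)$. Two vertices $j,j+1\in R$ give a right nesting if $f^{-1}(j)>f^{-1}(j+1)$, and a right crossing if $f^{-1}(j)<f^{-1}(j+1)<j$. Two vertices $j\in R$ and $j+1\in L$ give a neighbor alignment.

Perfect matchings without left and right nestings go back to Stoimenow \cite{Sto}, and Zagier \cite{Zag} found their generating function. Claesson and Linusson \cite{CL} counted perfect matchings without left nestings, and Levande \cite{Lev} determined the distribution of left nestings. Eriksen and Sj\"ostrand \cite{ES} obtained the distribution of right nestings and right crossings over perfect matchings without left nestings. Recently, Ma, Kitaev, Yeh and Yeh \cite{MKYY} treated left nestings, left crossings and neighbor alignments jointly over all perfect matchings. Their polynomials do not distinguish right nestings from right crossings.

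Chen, Fan and Zhao \cite{CFZ} introduced neighbor alignments. They enumerated the partial matchings that avoid them, those that also avoid left nestings, and those that avoid right nestings as well. They further enumerated partitions without right nestings. Their question about partitions without right crossings was answered by Yan and Xu \cite{YX}.

To pass from avoidance to distributions, let $\wt(\pi)$ be the product of the following weights over all occurrences of neighbor patterns in $\pi$:
\begin{center}
\begin{tabular}{ccccc}
left & left & right & right & neighbor\\
nesting & crossing & nesting & crossing & alignment\\ \hline
$a$&$b$&$c$&$d$&$w$
\end{tabular}
\end{center}
Write $\arc(\pi)$ for the number of arcs. Let $M$ be the sum of $x^ny^{\arc(\pi)}\wt(\pi)$ over all partial matchings $\pi$ of $[n]$, $n\geq0$. Let $T$ be the same sum over all partitions, with $a=b=1$.

\begin{theo}\label{t1}
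Put $t=x^2y$, $q=1/(1-(b-a)(d-c)t)$, $t_k=t(q+q^2+\cdots+q^k)$ and
\[
\xi_k=\frac{(d-c)t_k}{1-a(d-c)t_k},\qquad
N_k(z)=z+w\xi_k+(1-z)x(1+\xi_k).
\]
Then, as formal power series in $c$ and $x$,
\begin{equation}\label{gf1}
\bigl(d+(1-d)x\bigr)M=d-1+(d-c)\sum_{n\geq1}\frac{1+\xi_n}{N_n(d)}
\prod_{k=1}^{n-1}\frac{N_k(c)}{N_k(d)}.
\end{equation}
\end{theo}

Take $c=0$ and $b=d=1$. For $(a,w)=(1,0)$, $(0,0)$ and $(0,1)$, the series $M$ becomes
\[
\sum_{n\geq1}\frac{x^{n-1}}{\prod_{k=1}^n(1-kt)},\qquad
\sum_{n\geq1}\frac{x^{n-1}}{(1-t)^{\binom{n+1}2}},\qquad
\sum_{n\geq0}\prod_{k=1}^n\bigl(1+x-(1-t)^k\bigr).
\]
Up to reflection, the first two are Theorems 1.2 and 1.3 of \cite{CFZ}. In the third, $x$ marks singletons and $t$ marks arcs, and $x=0$ gives Zagier's series. Theorem \ref{cf} below expresses $M$ by a continued fraction in which any values of the five weights may be substituted. It thus covers all $32$ avoidance classes of partial matchings.

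\begin{theo}\label{t2}
Put $\tau=wxy$, $p=1+(c-d)\tau$ and $[j]_p=(p^j-1)/(p-1)$. For $j\geq0$, let
\begin{align*}
A_j&=1+(1-d)\tau[j-1]_p,\\
B_j&=w\bigl(A_j-\tau[j]_p\bigr)+(1-w)x\bigl(A_j+\tau p^j-(1-d)(j+1)\tau^2p^{j-1}\bigr).
\end{align*}
Then, as formal power series in $x$,
\begin{equation}\label{gf2}
1+xT=\frac{w}{w+(1-w)x}\sum_{n\geq0}x^n\prod_{j=0}^{n-1}\frac{A_j}{B_j}.
\end{equation}
\end{theo}

When $w=1$, this says that the partitions with $k$ blocks, with $\tau$ marking arcs, have the generating function
\begin{equation}\label{prod}
\prod_{j=1}^k\frac{1+(1-d)\tau[j-1]_p}{1+(1-d)\tau[j-1]_p-\tau[j]_p}.
\end{equation}
The cases $(c,d)=(0,1)$ and $(1,0)$ are
\[
\frac1{(1-\tau)^{\binom{k+1}2}}\qquad\text{and}\qquad
\frac{(1+\tau)^{\binom k2}}{\prod_{j=0}^{k-1}\bigl(1-\tau(1+\tau)^j\bigr)},
\]
which are Theorem 1.4 of \cite{CFZ} and Theorem 1.2 of \cite{YX}.

One would like to extend \eqref{prod} to include the left patterns. Such a product satisfies a first order recurrence in $k$. The next theorem excludes recurrences of this kind, of any order. Let $F_k(t)$ be the sum of $t^{\arc(\pi)}$ over the partitions with $k$ blocks that have no left nestings and no right nestings.

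\begin{theo}\label{t3}
Fix $0<t<1$. There are constants $C_1,C_2>0$ such that, for large $k$,
\begin{equation}\label{32}
C_1k^{3/2}\leq\ln F_k(t)\leq C_2k^{3/2}\ln k.
\end{equation}
The sequence $F_k(t)$ satisfies no nontrivial homogeneous linear recurrence whose coefficients are real polynomials in $k$ and finitely many exponentials $\rho^k$, $\rho>0$.
\end{theo}

All five patterns can still be handled asymptotically. For $a,b\geq0$, set
\[
\lambda(a,b)=\begin{cases}\dfrac{a-b}{\ln a-\ln b},&\text{if $ab>0$ and $a\neq b$},\\[8pt]
\max(a,b),&\text{otherwise}.\end{cases}
\]
Let $W_n$ be the sum of $\wt(\pi)$ over all partitions of $[n]$.

\begin{theo}\label{t4}
Let $a,b,c,d,w\geq0$. Let $\kappa=1$, $2$ or $3$ according as none, one or both of the numbers $ab$ and $cd$ vanish. Then
\[
\lim_{n\to\infty}\frac{(\ln n)^\kappa}{n}\,W_n^{1/n}
=\frac{\kappa!}{e}\,w\,\lambda(a,b)\,\lambda(c,d).
\]
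\end{theo}

For instance, consider all partitions of $[n]$, those without right nestings, and those without left and right nestings. The $n$-th roots of their numbers are asymptotic to
\[
\frac{n}{e\ln n},\qquad\frac{2n}{e\ln^2n},\qquad\frac{6n}{e\ln^3n}.
\]
The first estimate is classical, and the second can also be read off from the formula in \cite{CFZ}. The estimates remain valid if nestings are replaced by crossings on either side.

Theorem \ref{t1} and the continued fraction are derived in Section 2 from a pair of $q$-commuting variables. In Section 3 we obtain Theorem \ref{t2} from a functional equation. Section 4 gives the bijection that leads to Theorem \ref{t3}, and Section 5 contains the proof of Theorem \ref{t4}.

\section{Five neighbor patterns in partial matchings}

We begin with an encoding by matrices that will also serve in Sections 4 and 5. It is familiar from the study of descents and inverse descents of permutations, see \cite{Pet}, and was applied to matchings in \cite{CL}.

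\begin{lem}\label{mat}
Cut two finite sets $L$ and $R$ of integers into successive, possibly empty, segments $L_1,L_2,\ldots$ and $R_1,R_2,\ldots$. Choose a direction, increasing or decreasing, for $L$, and one for $R$. Consider the bijections $f\colon L\to R$ such that $f$ is monotone on each $L_i$ and $f^{-1}$ is monotone on each $R_j$, in the chosen directions. Put $m_{ij}=|f(L_i)\cap R_j|$. If the directions agree, then $f\mapsto(m_{ij})$ is a bijection onto the nonnegative integer matrices with row sums $|L_i|$ and column sums $|R_j|$. Otherwise it is a bijection onto the $0$-$1$ matrices with these sums.
\end{lem}

\begin{proof}
The elements of $L_i$ that are sent to $R_1,R_2,\ldots$ must occur in this order or in the reverse order, according to the direction. The same applies to $R_j$. Hence the matrix determines $m_{ij}$ elements of $L_i$ and $m_{ij}$ elements of $R_j$, and it only remains to match them so that $f$ and $f^{-1}$ have the chosen directions. This can be done in one way if the directions agree or $m_{ij}\leq1$, and cannot be done otherwise.
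\end{proof}

In the rest of this section, $t=x^2y$, $\alpha=b-a$ and $\beta=d-c$. Let $\Omega$ be a word with $i$ letters $u$ and $j$ letters $v$. Consider the nonnegative integer matrices whose rows are indexed by the letters $u$ and whose columns are indexed by the letters $v$, an entry being zero unless its $u$ precedes its $v$. Define
\[
\varphi(\Omega)=\sum t^m\alpha^{m-i}\beta^{m-j},
\]
where the sum is over those matrices with no zero row or column, and $m$ is the sum of the entries. Thus $\varphi(1)=1$, and $\varphi(\Omega)=0$ if $\Omega$ begins with $v$ or ends with $u$. Since $t^{\max(i,j)}$ divides $\varphi(\Omega)$, we can extend $\varphi$ linearly to noncommutative power series.

Set $U=1+\alpha u$ and $V=1+\beta v$. Expanding a word $\Omega$ in $U$ and $V$ amounts to choosing which rows and columns are nonzero. So $\varphi(\Omega)$ is the sum of $(\alpha\beta t)^m$ over all matrices with the permitted support, that is,
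\begin{equation}\label{area}
\varphi(\Omega)=q^{\#\{\text{pairs of a letter $U$ and a later letter $V$ in $\Omega$}\}}.
\end{equation}

Now add a third letter $s$. For a word $\Omega$ in $u,v,s$, let $\overline\Omega$ result from deleting every $s$. Let $\|\Omega\|$ be the product of a weight $x$ for each $s$ and weights $a$, $c$, $w$ for each factor $uu$, $vv$, $vu$, respectively.

\begin{lem}\label{words}
We have $M=\sum_\Omega\|\Omega\|\,\varphi(\overline\Omega)$, summed over all words in $u,v,s$.
\end{lem}

\begin{proof}
We use a sieve, as in \cite{ES}. In a partial matching, two adjacent left endpoints always give a left nesting or a left crossing, and likewise on the right. Write $b=a+\alpha$ and $d=c+\beta$. Then $M$ counts partial matchings in which some left and right crossings are marked, with weights $\alpha$ and $\beta$, while unmarked pairs of adjacent left or right endpoints have weight $a$ or $c$.

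The marks join the endpoints into segments on which $f$ or $f^{-1}$ increases. Record each left segment as $u$, each right segment as $v$ and each singleton as $s$. By Lemma \ref{mat}, the marked matchings with word $\Omega$ correspond to the matrices defining $\varphi(\overline\Omega)$. A matching with $m$ arcs, $i$ left segments and $j$ right segments has $m-i$ left marks and $m-j$ right marks. Its singletons, unmarked pairs and neighbor alignments contribute $\|\Omega\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $k\geq0$, split the sum $\sum_\Omega\|\Omega\|\,\varphi(\overline\Omega V^k)$ as $S_k+P_k+Q_k$. Here $P_k$ comes from the words ending in $u$, $Q_k$ from those ending in $v$, and $S_k$ from the others. By \eqref{area} and linearity, for every word $\Omega$ in $u,v$,
\[
\varphi(\Omega uV^k)=\frac{q^k-1}{\alpha}\,\varphi(\Omega V^k)=\beta t_k\,\varphi(\Omega V^k).
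\]
Also $\beta vV^k=V^{k+1}-V^k$. Removing the last letter of a word therefore gives
\begin{align*}
S_k&=1+x(S_k+P_k+Q_k),\\
P_k&=\beta t_k(S_k+aP_k+wQ_k),\\
\beta Q_k&=G_{k+1}-G_k,\qquad\text{where }G_k=S_k+P_k+cQ_k.
\end{align*}
Put $H_k=S_k+P_k$. The second equation says that $P_k=\xi_k(S_k+wQ_k)$. Together with the first, it yields
\[
\bigl(1-x(1+\xi_k)\bigr)H_k-\bigl(w\xi_k+x(1+\xi_k)\bigr)Q_k=1+\xi_k.
\]
Since $G_k=H_k+cQ_k$ and $G_{k+1}=H_k+dQ_k$, multiplication by $\beta$ turns this into
\begin{equation}\label{rec}
N_k(d)\,G_k-N_k(c)\,G_{k+1}=\beta(1+\xi_k).
\end{equation}
In the ring $\mathbb Q[a,b,d,d^{-1},w,y][[c,x]]$, the series $N_k(d)$ is invertible and $N_k(c)$ lies in the ideal $(c,x)$. Hence we may iterate \eqref{rec}, and find that the right-hand side of \eqref{gf1} equals $d-1+G_1$. Finally, $P_0=0$, $H_0=1+xM$ and $Q_0=M-H_0$, so that $G_1=H_0+dQ_0=(d+(1-d)x)M+1-d$.
\end{proof}

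One cannot put $c=d$ in the separate terms of \eqref{gf1}. The next formula has no such restriction. Its proof uses bidiagonal matrices in the manner of the matrix ansatz \cite{DEHP}.

\begin{theo}\label{cf}
Put $\sigma=x/(1-x)$, $\hat a=a+\sigma$, $\hat c=c+\sigma$, $\hat w=(1+\sigma)(w+\sigma)$, $\omega=\hat w-\hat a\hat c$ and
\begin{align*}
\gamma_k&=(\hat a\beta+\hat c\alpha)t_k+\omega\bigl((q^k-1)t_k+q^kt_{k+1}\bigr),\\
\delta_k&=q^{k-1}t_k(\hat a+\omega\alpha t_k)(\hat c+\omega\beta t_k).
\end{align*}
Then
\[
M=1+\sigma+\frac{(1+\sigma)^2}{w+\sigma}(K-1),\qquad
K=\cfrac1{1-\gamma_0-\cfrac{\delta_1}{1-\gamma_1-\cfrac{\delta_2}{1-\gamma_2-\cdots}}}.
\]
\end{theo}

\begin{proof}
In Lemma \ref{words}, sum over the ways of inserting letters $s$ into a nonempty word in $u,v$. The factors $uu$, $vv$, $vu$, $uv$ acquire the weights $\hat a$, $\hat c$, $w+\sigma$, $1+\sigma$, and each end contributes $1+\sigma$. So the formula for $M$ holds with
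\[
K=\varphi\Bigl(\bigl(1-\hat w(1-\hat au)^{-1}uv(1-\hat cv)^{-1}\bigr)^{-1}\Bigr).
\]
The argument of $\varphi$ equals $(1-\hat cv)(1-J)^{-1}(1-\hat au)$, where $J=\hat au+\hat cv+\omega uv$. Thus $K=\varphi((1-J)^{-1})$.

Represent $u$ and $v$ by infinite matrices whose only nonzero entries are
\[
u_{kk}=\beta t_k,\quad u_{k,k+1}=q^kt_{k+1},\quad v_{kk}=\alpha t_k,\quad v_{k+1,k}=1\qquad(k\geq0).
\]
Then $U_{kk}=V_{kk}=q^k$, and multiplication shows that $UV=qVU$ and $(V^iU^j)_{00}=1$. By \eqref{area}, $\varphi$ is the $(0,0)$ entry. The matrix $J$ is tridiagonal, with $J_{kk}=\gamma_k$ and $J_{k-1,k}J_{k,k-1}=\delta_k$, both divisible by $t$. The first return decomposition of Motzkin paths \cite{Fla} turns $\sum_n(J^n)_{00}$ into the stated continued fraction.
\end{proof}

For example, if $a=b=c=d=1$ and $w=0$, then $\gamma_k=-(k+1)t/(1-x)$ and $\delta_k=kt/(1-x)^2$. This gives
\[
M=\frac1{1-x}+\frac{t}{(1-x)^3}+\frac{(2+x)t^2}{(1-x)^5}+\cdots,
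\]
in agreement with Theorem 1.1 of \cite{CFZ}.

\section{Right nestings, right crossings and neighbor alignments}

To count partitions we build them from left to right, using open diagrams as in \cite{BEMY}. An open partition is a partition in which some block maxima are declared open. An open vertex has weight $z$, and it counts as a left endpoint in the definition of a neighbor alignment. In this section $t=xy$, so that $\tau=wt$, and $Z=1+wz$.

Two adjacent right endpoints give a right nesting, give a right crossing, or are joined by a short arc. The weights of these three cases are $d+(c-d)$, $d$ and $d+(1-d)$. Accordingly, we allow pairs of the first kind to be marked with weight $c-d$ and pairs of the third kind to be marked with weight $1-d$. Every unmarked pair has weight $d$.

Let $Q(z)$ be the generating function for marked open partitions whose last vertex is a right endpoint. Let $P(z)$ be that for the others, including the empty one. Define operators $E$ and $\Delta$ by
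\[
EH(z)=H\bigl(z+(c-d)tZ\bigr),\qquad
\Delta H=\frac{EH-H}{c-d}=\sum_{m\geq1}(c-d)^{m-1}(tZ)^m\frac{H^{(m)}}{m!},
\]
where derivatives are taken with respect to $z$. Note that $EZ=pZ$.

\begin{theo}\label{fe}
We have
\begin{align}
P&=1+x(1+z)P+xZQ,\label{fe1}\\
ZQ&=(1+z)\Delta P+dZ\,\Delta Q+\frac{(1-d)t}{p}\,Z\,E\bigl(wQ+(1-w)tP'\bigr).\label{fe2}
\end{align}
\end{theo}

\begin{proof}
A new last vertex may be open or not. This choice contributes $Z$ if the previous vertex is a right endpoint, and $1+z$ otherwise. Equation \eqref{fe1} follows.

Let $zQ^*$ be the part of $Q$ in which the last vertex is open. The part of $Q$ in which the last vertex does not follow a right endpoint is $t(1+z)P'$. Hence $Q^*=tP'+w\bigl(Q-t(1+z)P'\bigr)/Z$, or
\begin{equation}\label{star}
ZQ^*=wQ+(1-w)tP'.
\end{equation}

In an object counted by $Q$, take the longest final interval of right endpoints that are joined by marked right nestings. Suppose that it has $m$ vertices. Their left endpoints decrease, so all of them lie before the interval. Delete the interval and declare these left endpoints open. Conversely, the interval is restored by choosing $m$ open vertices, which corresponds to the operator $H\mapsto H^{(m)}/m!$, and deciding which new vertices are open.

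There are three cases. If the vertex before the interval is not a right endpoint, the total contribution is $(1+z)Z^{-1}\Delta P$. If it is a right endpoint and its pair with the next vertex is unmarked, the contribution is $d\,\Delta Q$. If this pair is a marked short arc, only $m-1$ further open vertices are chosen, and the contribution is $(1-d)tZ\,EQ^*$. Since $Z\,EQ^*=E(ZQ^*)/p$, equation \eqref{fe2} follows from \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Expand $P=\sum_jP_jZ^j$ and $Q=\sum_jQ_jZ^j$ with coefficients in $\mathbb Q[c,d,y,w,w^{-1}][[x]]$. We have
\[
1+z=\frac{Z-(1-w)}w,\quad EZ^j=p^jZ^j,\quad\Delta Z^j=\tau[j]_pZ^j,\quad(Z^j)'=wjZ^{j-1}.
\]
Equation \eqref{fe1} gives $P_0=w/(w+(1-w)x)$ and
\[
\bigl(w+(1-w)x\bigr)P_{j+1}=xP_j+wxQ_j\qquad(j\geq0).
\]
Next take the coefficient of $Z^{j+1}$ in \eqref{fe2}. Since $1-d\tau[j]_p-(1-d)\tau p^{j-1}=A_j-\tau[j]_p$, we get
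\[
\bigl(A_j-\tau[j]_p\bigr)Q_j=t[j]_pP_j-(1-w)t\bigl([j+1]_p-(1-d)(j+1)\tau p^{j-1}\bigr)P_{j+1}.
\]
Eliminating $Q_j$ leaves $B_jP_{j+1}=xA_jP_j$. The series $B_j$ is invertible, since its constant term is $w$. So the right-hand side of \eqref{gf2} is $\sum_jP_j$, the value of $P$ at $z=0$. This value counts the empty partition and the partitions ending in a singleton, and hence equals $1+xT$.
\end{proof}

\section{Partitions with no left or right nestings}

By \cite{CFZ}, the partitions with $k$ blocks, $m$ arcs and no right nestings are equinumerous with the weak compositions of $m$ into $\binom{k+1}2$ parts. These may be viewed as upper triangular $k\times k$ matrices. We give a corresponding description when left nestings are forbidden too. For a matrix $(m_{ij})$, put
\[
\NE(i,j)=\sum_{i'<i,\ j'>j}m_{i'j'},\qquad\SW(i,j)=\sum_{i'>i,\ j'<j}m_{i'j'}.
\]

\begin{theo}\label{bij}
The partitions with $k$ blocks and $m$ arcs that have no left or right nestings are in bijection with the $k\times k$ nonnegative integer matrices with sum $m$ such that
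\begin{equation}\label{cond}
\NE(i,j)\leq j-i\quad\text{whenever }m_{ij}>0.
\end{equation}
In particular, these matrices are upper triangular.
\end{theo}

\begin{proof}
The vertices of a partition with $k$ blocks form intervals $L_1,\ldots,L_k$ of left endpoints, each followed by a block maximum. They also form intervals $R_1,\ldots,R_k$ of right endpoints, each preceded by a block minimum. There are no left or right nestings exactly when $f$ increases on each $L_i$ and $f^{-1}$ increases on each $R_j$.

By Lemma \ref{mat}, such systems of intervals in $[m+k]$, together with such a bijection $f$, correspond to arbitrary $k\times k$ nonnegative integer matrices with sum $m$. The system comes from a partition if and only if $f(v)>v$ for all $v$. Let $v$ be the $l$-th element of $L_i$ that is sent to $R_j$. Then
\[
v=i-1+\sum_{i'<i}|L_{i'}|+\sum_{j'<j}m_{ij'}+l,\qquad
f(v)=j+\sum_{j'<j}|R_{j'}|+\sum_{i'<i}m_{i'j}+l.
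\]
So $f(v)-v=j-i+1+\SW(i,j)-\NE(i,j)$, and we obtain a partition if and only if
\begin{equation}\label{cond2}
\NE(i,j)\leq j-i+\SW(i,j)\quad\text{whenever }m_{ij}>0.
\end{equation}
Clearly \eqref{cond} implies \eqref{cond2}. Conversely, assume \eqref{cond2} and let $m_{ij}>0$. If $\SW(i,j)=0$, there is nothing to prove. Otherwise choose $m_{i'j'}>0$ with $i'>i$, $j'<j$ and $i'$ as large as possible. Then $\SW(i',j')=0$, and so $\NE(i,j)\leq\NE(i',j')\leq j'-i'<j-i$.
\end{proof}

For example, $\{\{1,6\},\{2\},\{3,4\},\{5\}\}$ corresponds to the $4\times4$ matrix whose nonzero entries are $m_{14}=m_{23}=1$. For $k=3$, the only condition on an upper triangular matrix is $m_{13}m_{22}=0$, so $F_3(t)=(1+t)/(1-t)^5$.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $g=\lfloor\sqrt k\rfloor$. The band $\lceil k/2\rceil\leq j-i<\lceil k/2\rceil+g$ has at least $g(k/2-g)$ cells. Each has at most $g^2/2\leq k/2$ cells of the band strictly to its northeast. Thus every $0$-$1$ matrix supported on the band satisfies \eqref{cond}, and $F_k(t)\geq(1+t)^{g(k/2-g)}$.

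For the upper bound, cut a matrix satisfying \eqref{cond} into $\lceil k/g\rceil^2$ boxes with sides at most $g$. On each antidiagonal of boxes, the lowest nonzero box has at most $k$ nonzero entries. By \eqref{cond}, the boxes above it have fewer than $k$ in total. So there are at most $s=4k\lceil k/g\rceil$ nonzero entries. Summing over the possible supports gives $F_k(t)\leq(k^2+1)^s(1-t)^{-s}$. This proves \eqref{32}.

Write $F_k=F_k(t)$. Appending a singleton shows that $F_k\leq F_{k+1}$. Suppose that $\sum_{i=0}^Dc_i(k)F_{k+i}=0$ for large $k$, with coefficients as in the theorem. Each nonzero $c_i(k)$ is asymptotic to a constant multiple of $k^{n_i}\rho_i^k$ for some $n_i\geq0$ and $\rho_i>0$. Solve the recurrence for the term with the largest index $i$ among those for which $\rho_i$ is maximal. By monotonicity, there are $C,\varepsilon>0$ such that
\begin{equation}\label{ineq}
F_k\leq k^CF_{k-1}+e^{-\varepsilon k}F_{k+D}
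\end{equation}
for all large $k$.

For $\delta>0$, let $k=k(\delta)$ maximize $F_k/(k!^{C+1}e^{\delta k^2})$. The maximum exists by the upper bound in \eqref{32}. By the lower bound, $F_k/k!^{C+1}$ is unbounded, so $k(\delta)\to\infty$ as $\delta\to0$. Bounding $F_{k-1}$ and $F_{k+D}$ in \eqref{ineq} by maximality, we find
\[
1\leq\frac1k+(k+D)^{D(C+1)}e^{\delta D(2k+D)-\varepsilon k}.
\]
The right-hand side tends to $0$ as $\delta\to0$, a contradiction.
\end{proof}

\section{Five neighbor patterns in partitions}

We prove Theorem \ref{t4} by matching upper and lower bounds. Both use the method of bars from the theory of two-sided Eulerian numbers \cite{Pet}. For the corresponding large deviation problem for permutations, see \cite{BBFR}.

Put $\Lambda=w\lambda(a,b)\lambda(c,d)$. Until the final proof, assume that $w>0$, $a\neq b$, $c\neq d$ and $n=m^2$. Let
\[
\alpha=|a-b|,\qquad\theta=\frac{\min(a,b)}{\max(a,b)},\qquad
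\chi=\begin{cases}1,&\theta=0,\\0,&\theta>0.\end{cases}
\]
Then $\lambda(a,b)$ equals $\alpha$ if $\theta=0$ and $\alpha/\ln(1/\theta)$ otherwise. Define $\alpha',\theta',\chi'$ from $c,d$ in the same way, so that $\kappa=1+\chi+\chi'$. By reflection we may assume that $\chi\leq\chi'$. Constants denoted by $C$ depend only on the weights.

In a partition without short arcs, each pair of adjacent left endpoints has weight $\alpha/(1-\theta)$ or $\alpha\theta/(1-\theta)$. Call the pair heavy or light accordingly. On an interval of left endpoints with no light pair, $f$ is monotone in a direction that depends only on the sign of $a-b$. The same applies on the right.

Divide $[n]$ into $m$ intervals of length $m$, called windows. Suppose that window $j$ contains $\mu_j$ block maxima and $\nu_j$ block minima. We call the sequence of pairs $(\mu_j,\nu_j)$ the profile. Window $j$ has $l_j=m-\mu_j$ left endpoints and $r_j=m-\nu_j$ right endpoints. The number of blocks is $k=\sum\mu_j=\sum\nu_j$, and $h_j=\sum_{i\leq j}(\nu_i-\mu_i)\geq0$ arcs leave the first $j$ windows. Set
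\[
g=\lceil m/\ln^2n\rceil,\qquad G=gm,\qquad K=k+3G.
\]

\begin{lem}\label{iso}
For any profile, let $\Gamma$ be the geometric mean of the numbers
\[
(h_j+G)\Bigl(\frac{\mu_j+g}m\Bigr)^{\chi}\Bigl(\frac{\nu_j+g}m\Bigr)^{\chi'},\qquad1\leq j\leq m.
\]
Then $\Gamma\leq\kappa!\,(K/\kappa)^\kappa\,n^{1-\kappa}$.
\end{lem}

\begin{proof}
For $\kappa=1$, use $h_j\leq k$. For $\kappa=2$, the arithmetic-geometric mean inequality and $h_j\leq\nu_1+\cdots+\nu_j$ give
\[
n\Gamma\leq\sum_j(h_j+G)(\nu_j+g)\leq\frac{k^2+km}2+2kG+G^2\leq\frac{K^2}2.
\]

For $\kappa=3$, define a continuous piecewise linear function $H$ on $[0,2K]$. It first rises from $0$ to $2G$ with slope $1$. For $j=1,\ldots,m$, it then passes from $h_{j-1}+2G$ to $h_j+2G$ over an interval of length $\mu_j+\nu_j+2g$. Finally it falls to $0$ with slope $-1$. On the $j$-th of these $m$ intervals we have $H\geq h_j+G$, and the integral of $\sqrt{1-H'^2}$ is $2\sqrt{(\mu_j+g)(\nu_j+g)}$. Hence
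\[
2n\sqrt\Gamma\leq2\sum_j\sqrt{(h_j+G)(\mu_j+g)(\nu_j+g)}\leq\int_0^{2K}\sqrt{H(1-H'^2)}.
\]
Let $I=\int_0^{2K}H'^2$. By integration by parts and the Cauchy--Schwarz inequality,
\[
\int_0^{2K}H=\int_0^{2K}(K-u)H'(u)\,du\leq\sqrt{2K^3I/3}.
\]
A second application of Cauchy--Schwarz gives $4n^2\Gamma\leq\sqrt{2K^3I/3}\,(2K-I)$. This is largest at $I=2K/3$, where it equals $8K^3/9$. So $\Gamma\leq2K^3/(9n^2)$.
\end{proof}

\begin{theo}\label{up}
As $n=m^2\to\infty$, we have $W_n^{1/n}\leq(1+o(1))\,\kappa!\,\Lambda n/(e\ln^\kappa n)$.
\end{theo}

\begin{proof}
Deleting all short arcs of a partition creates no pattern, and each short arc belongs to at most six patterns. A resulting partition with $k$ blocks arises from at most $2^k$ partitions, each having at most $k$ short arcs. Thus $W_n\leq\sum C^k\wt(\pi)$, summed over the partitions $\pi$ without short arcs. There are at most $(m+1)^{2m}=e^{o(n)}$ profiles, so it suffices to bound the contribution of one profile. We write $\mathcal E$ for any factor bounded by $e^{o(n)}(\ln n)^{Ck}$, uniformly in the profile.

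Between adjacent left endpoints in the same window, insert any number of bars of weight $\theta$, with at least one bar in each light pair. Do the same on the right with $\theta'$. The numbers of such left pairs, of such right pairs and of neighbor alignments are all $n-O(k+m)$. Therefore $\wt(\pi)$ is at most $\mathcal E(w\alpha\alpha')^n$ times the total weight of the ways to insert bars.

Fix the numbers $\gamma_j$ and $\gamma'_j$ of left and right bars in window $j$. The maxima and the left bars cut the left endpoints of this window into at most $s_j=\mu_j+\gamma_j+g$ segments, possibly empty. Similarly there are at most $s'_j=\nu_j+\gamma'_j+g$ right segments. The barred partition is determined by the matrix of Lemma \ref{mat}, the order of the maxima and left bars in each window, and the order of the minima and right bars. With $\delta=1/\ln n$, the number of left orders in window $j$ is
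\[
\binom{\mu_j+\gamma_j}{\mu_j}\leq\delta^{-\mu_j}(1-\delta)^{-\gamma_j},
\]
and similarly on the right.

Let $n_{ij}\leq m$ be the number of arcs from window $i$ to window $j$. The array $(n_{ij})$ is upper triangular, with row sums $l_i$ and column sums $r_j$. The number of matrices with a given array is at most
\[
\prod_{i\leq j}\frac{(s_is'_j+m)^{n_{ij}}}{n_{ij}!}
\leq\Bigl(1+\frac m{g^2}\Bigr)^n\,\prod_j\frac{s_j^{l_j}}{l_j!}\,\frac{(s'_j)^{r_j}}{r_j!}\cdot
\frac{\prod_jl_j!\,r_j!}{\prod_{i\leq j}n_{ij}!},
\]
and $m/g^2\to0$. The last quotient counts the bijections with array $(n_{ij})$ between two fixed sets having $l_j$ and $r_j$ elements in window $j$. Choosing preimages one window at a time, we see that its sum over all the arrays is
\[
\prod_j\frac{(h_j+r_j)!}{h_j!}\leq\prod_j(h_j+G)^{m-\nu_j}\leq\mathcal E\,n^{-k}\prod_j(h_j+G)^m.
\]

It remains to sum over the numbers of bars. On the left, this gives the product of
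\[
S_j=\sum_{\gamma\geq0}\Bigl(\frac\theta{1-\delta}\Bigr)^\gamma\frac{(\mu_j+\gamma+g)^{l_j}}{l_j!}.
\]
If $\theta=0$, only $\gamma=0$ contributes, and $m^{l_j}/l_j!\leq e^m$ gives
\[
S_j\leq\bigl(e(\mu_j+g)/m\bigr)^m(\ln n)^{2\mu_j}.
\]
If $\theta>0$, put $\zeta=\ln((1-\delta)/\theta)-\delta$, which tends to $\ln(1/\theta)$. From $u^l/l!\leq\zeta^{-l}e^{\zeta u}$ we get $S_j\leq\zeta^{-l_j}e^{\zeta(\mu_j+g)}/(1-e^{-\delta})$, and so $\prod_jS_j\leq\mathcal E(\ln(1/\theta))^{-n}$. The right bars are treated in the same way.

By these bounds and Lemma \ref{iso}, the profile contributes at most
\[
\mathcal E\,n^{-k}\bigl(\Lambda e^{\kappa-1}\Gamma\bigr)^n
\leq\mathcal E\,n^{-k}\bigl(\kappa!\,\Lambda\,(e/n)^{\kappa-1}(K/\kappa)^\kappa\bigr)^n.
\]
Since $G\ln n=o(n)$, we have $\mathcal En^{-k}\leq e^{o(n)}e^{-K\ell}$ with $\ell=\ln n-C\ln\ln n$. The theorem follows because $(K/\kappa)^{\kappa n}e^{-K\ell}\leq(n/(e\ell))^{\kappa n}$ for all $K>0$.
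\end{proof}

\begin{theo}\label{low}
As $n=m^2\to\infty$, we have $W_n^{1/n}\geq(1-o(1))\,\kappa!\,\Lambda n/(e\ln^\kappa n)$.
\end{theo}

\begin{proof}
Let $X$ and $Y$ be strictly increasing piecewise linear maps of $[0,1]$ onto $[0,\kappa]$ such that $h=X-Y$ is positive on $(0,1)$. Put
\[
\Phi=\exp\int_0^1\bigl(\ln h+\chi\ln Y'+\chi'\ln X'\bigr).
\]
We first show that
\begin{equation}\label{phi}
W_n^{1/n}\geq(1-o(1))\,\Phi\,\Lambda n/(e\ln^\kappa n),
\end{equation}
and then choose $X$ and $Y$.

\medskip\noindent Step 1. The profile.
Let $N=n/\ln n$, $u_j=j/(m-1)$, $X_j=\lfloor NX(u_j)\rfloor$ and $Y_j=\lfloor NY(u_j)\rfloor$. Take $\nu_1=\mu_m=m$ and
\[
\nu_{j+1}=X_j-X_{j-1},\qquad\mu_j=Y_j-Y_{j-1}\qquad(1\leq j<m).
\]
The numbers in this display have exact order $m/\ln n$. For all but boundedly many $j$, we have $\mu_j\sim Y'(u_j)m/\ln n$ and $\nu_{j+1}\sim X'(u_j)m/\ln n$, uniformly in $j$.

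Consider two sets with $l_j$ and $r_j$ elements in window $j$. Let $\Pi$ be the number of bijections from the first to the second that send each element to a later window. Since $r_1=l_m=0$ and $\sum_{i\leq j}(l_i-r_{i+1})=X_j-Y_j\geq0$,
\begin{equation}\label{Pi}
\begin{split}
\Pi=\prod_{j=1}^{m-1}\frac{(X_j-Y_j+r_{j+1})!}{(X_j-Y_j)!}
&\geq\prod_{j=1}^{m-2}\bigl(Nh(u_j)\bigr)^{r_{j+1}}\\
&=N^n\exp\Bigl(-\kappa n+n\int_0^1\ln h+o(n)\Bigr).
\end{split}
\end{equation}
Here the exponents are uniformly $m-o(m)$ and add up to $n-\kappa N+O(m)$. The Riemann sums of $\ln h$ and $|\ln h|$ converge because $h$ is linear near $0$ and near $1$.

\medskip\noindent Step 2. The partitions.
Lay out window $j<m$ as follows. If $\theta=0$, use $s_j=\mu_j$ left segments, each followed by a maximum. If $\theta>0$, use $s_j=\lceil m/\ln(1/\theta)\rceil$ successive left segments, followed by all $\mu_j$ maxima. In the same way lay out $s'_j$ right segments and $\nu_j$ minima in window $j>1$. The sizes of the segments are not yet fixed.

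Take a $0$-$1$ matrix whose rows and columns are the left and right segments. Require $l_j$ ones in the rows of window $j$ and $r_j$ ones in its columns, and allow a one only if the window of its row precedes that of its column. The row and column sums fix the sizes of the segments. Lemma \ref{mat} then gives a partition with our profile in which all pairs within a segment are heavy. It has no short arcs, since each window ends with a singleton. As $m/(s_is'_j)\to0$ uniformly, the number of these matrices is
\begin{equation}\label{count}
\sum_{(n_{ij})}\prod_{i<j}\binom{s_is'_j}{n_{ij}}
\geq e^{-o(n)}\,\Pi\,\prod_{j<m}\frac{s_j^{l_j}}{l_j!}\,\prod_{j>1}\frac{(s'_j)^{r_j}}{r_j!}.
\end{equation}

\medskip\noindent Step 3. The weights.
The neighbor alignments of each of these partitions contribute $w^ne^{o(n)}$. The matrix is determined by the partition and its division into segments.

If $\theta=0$, the left segments are determined by the partition, and the left patterns contribute $\alpha^ne^{o(n)}$. By Stirling's formula,
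\[
\alpha^n\prod_{j<m}\frac{s_j^{l_j}}{l_j!}=\Bigl(\frac{e\,\lambda(a,b)}{\ln n}\exp\int_0^1\ln Y'\Bigr)^ne^{o(n)}.
\]

If $\theta>0$, suppose that window $j$ has $i$ light left pairs. A division of its left endpoints is a placement of $s_j-1$ bars in $l_j+1$ gaps, with a bar in each light pair. The number $D_j$ of divisions therefore satisfies $D_j\theta^{s_j-1}\leq\theta^i/(1-\theta)^{l_j+1}$. So the left patterns of the window have weight
\[
\Bigl(\frac\alpha{1-\theta}\Bigr)^{l_j-1}\theta^i\geq D_j\,(1-\theta)^2\alpha^{l_j-1}\theta^{s_j-1}.
\]
Thus we do not overcount if each matrix receives the factor $(1-\theta)^2\alpha^{l_j-1}\theta^{s_j-1}$ for this window. By Stirling's formula again,
\[
\prod_{j<m}(1-\theta)^2\alpha^{l_j-1}\theta^{s_j-1}\frac{s_j^{l_j}}{l_j!}=\lambda(a,b)^ne^{o(n)}.
\]
The right patterns are treated in the same way. Together with \eqref{Pi} and \eqref{count}, this proves \eqref{phi}.

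\medskip\noindent Step 4. The choice of $X$ and $Y$.
We need $\Phi$ to approach $\kappa!$. For $\kappa=1$, let each function have two linear pieces, with $X(\varepsilon)=1-\varepsilon$ and $Y(1-\varepsilon)=\varepsilon$. Then $\Phi\geq(1-2\varepsilon)e^{-2\varepsilon}$, which tends to $1$ as $\varepsilon\to0$.

For $\kappa=2,3$, let $(X,Y)$ trace a polygon. Suppose that its $i$-th edge has increments $x_i,y_i>0$, and let $\bar h_i$ be the geometric mean of $h$ along this edge. For $\kappa=2$, traverse the edge in a time proportional to $\bar h_ix_i$, so that $\Phi=\sum_i\bar h_ix_i$. For $\kappa=3$, use a time proportional to $(\bar h_ix_iy_i)^{1/2}$, so that $\Phi=\bigl(\sum_i(\bar h_ix_iy_i)^{1/2}\bigr)^2$.

Now inscribe finer and finer polygons in a curve. For $\kappa=2$, take the curve $(2u,2u^s)$, $0\leq u\leq1$, with $s>1$. Then $\Phi$ tends to $2-4/(s+1)$, and we let $s\to\infty$. For $\kappa=3$, take $(6u-3u^2,3u^2)$. Then $\Phi$ tends to
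\[
\Bigl(\int_0^1\sqrt{6u(1-u)\cdot6(1-u)\cdot6u}\;du\Bigr)^2=6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Suppose first that $\Lambda=0$, and let $\wt(\pi)>0$. If $w=0$, then $L$ and $R+1$ are disjoint subsets of $[n+1]$. If $a=b=0$, no two left endpoints of arcs that are not short are adjacent, and the case $c=d=0$ is symmetric. So all but at most $(n+1)/2$ arcs of $\pi$ are short. Hence $W_n\leq C^nn^{(n+1)/2}$, and the limit is $0$.

Now let $\Lambda>0$. If $a\neq b$ and $c\neq d$, Theorems \ref{up} and \ref{low} give the limit along the squares. Appending a singleton shows that $W_n$ is nondecreasing in $n$, and consecutive squares differ by $O(\sqrt n)=o(n/\ln n)$. So the limit holds along all integers. The cases $a=b>0$ and $c=d>0$ follow because $W_n$ is nondecreasing in each weight and $\lambda$ is continuous at positive arguments.
\end{proof}

We close by noting that Theorem \ref{t4} determines $W_n$ only up to a factor $e^{o(n)}$ when $\Lambda>0$. We do not know an asymptotic equivalent for the number of partitions of $[n]$ without left and right nestings, nor whether the factor $\ln k$ in \eqref{32} can be removed.

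\end{document}
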